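\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ql}{\bar{\mathbb{Q}}_\ell}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\JL}{\mathrm{JL}}
\newcommand{\Speh}{\mathrm{Speh}}
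\newcommand{\semis}{\mathrm{ss}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Simple Shimura varieties at ramified split places]{The cohomology of simple Shimura varieties at ramified split places, deduced from the good places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of the theorem of Scholze and Shin on the cohomology of compact unitary Shimura varieties without endoscopy at an arbitrarily ramified split prime $p$. No integral model at $p$ is constructed, and no points are counted modulo $p$. Instead, the theorem is deduced by Chebotarev density from Kottwitz' result at almost all primes.

The main step is a base change theorem, which we obtain by counting isolated fixed points of Hecke correspondences on two compact manifolds. The argument describes the action of the whole group $\bG(\Q_p)$, and this group need not be quasisplit.
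\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

Our subject is the way a decomposition group acts on the cohomology of a Shimura variety when the reduction is bad. We start with the varieties in question, and with the answer predicted by Langlands.

Let $F$ be a CM field with maximal totally real subfield $F_0$. Let $D$ be a central division algebra of dimension $n^2$ over $F$, and let $\ast$ be an involution of $D$ inducing complex conjugation on $F$. Define a group over $\Q$ by
\[
\bG(R)=\{x\in D\otimes_\Q R\mid xx^\ast\in R^\times\}.
\]
Choose a $\ast$-homomorphism $\bh:\C\to D\otimes\R$ such that $x\mapsto \bh(i)^{-1}x^\ast\bh(i)$ is a positive involution. The pair $(\bG,\bh^{-1})$ defines smooth projective varieties $\Sh_K$ over a reflex field $E$. These are the simple Shimura varieties of Kottwitz, \cite{Kot92}. Fix a prime $\ell$, an isomorphism $\Ql\cong\C$, and an irreducible algebraic representation $\xi$ of $\bG$, with associated local system $\mathcal F_\xi$. We have
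\[
H^i_\xi=\varinjlim_K H^i(\Sh_K\otimes_E\bar\Q,\mathcal F_\xi)=\bigoplus_{\pi_f}\pi_f\otimes\sigma^i(\pi_f),
\]
where the $\pi_f$ are the irreducible admissible representations of $\bG(\A_f)$, and $\sigma^i(\pi_f)$ is a finite-dimensional representation of $\Gal(\bar\Q/E)$. Write $H^\ast_\xi$ and $\sigma(\pi_f)$ for the alternating sums.

Let $\mu$ be the cocharacter attached to $\bh$, let $r$ be Langlands' representation of ${}^L(\bG_E)$ with extreme weight $-\mu$, and let $a(\pi_f)$ be the integer defined by automorphic multiplicities in \cite[p.~657]{Kot92}. For a prime $\fp$ of $E$ above $p\neq\ell$, the prediction is that
\begin{equation}\label{e:main}
\sigma(\pi_f)|_{W_{E_\fp}}=a(\pi_f)\,(r\circ\varphi_{\pi_p}|_{W_{E_\fp}})\,|\cdot|^{-\dim\Sh/2}
\end{equation}
as virtual representations of the Weil group, where $\varphi_{\pi_p}$ is the semisimple $L$-parameter of $\pi_p$. Kottwitz' theorem, \cite[Theorem 1]{Kot92}, says that for each $\pi_f$ the identity \eqref{e:main} holds for all but finitely many $p$. We prove the following.

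\begin{thm}\label{t:main}
Let $p\ne\ell$, and suppose that every place of $F_0$ above $p$ splits in $F$. Then \eqref{e:main} holds for all $\pi_f$ and all $\fp|p$. Equivalently,
\[
H^\ast_\xi=\sum_{\pi_f}a(\pi_f)\,\pi_f\otimes(r\circ\varphi_{\pi_p}|_{W_{E_\fp}})\,|\cdot|^{-\dim\Sh/2}
\]
as virtual representations of $\bG(\A_f)\times W_{E_\fp}$.
\end{thm}

For $D$ split above $p$, and with $\bG(\A_f)$ replaced by $\bG(\A_f^p)\times\bG(\Z_p)$, this is the main theorem of Scholze and Shin, \cite[Theorems 1.1 and 9.1]{SS}. The condition on $D$ was removed by Chi and Haines, \cite{ChH}, after special cases due to Shen, \cite{Shen}; their statement also restricts to a compact subgroup at $p$. Taking $\xi$ trivial and passing to $K$-invariants gives the usual consequence.

\begin{cor}
For $p$ as in the theorem and $K$ small enough, the semisimple local zeta function of $\Sh_K$ at $\fp$ is
\[
\zeta^\semis_\fp(\Sh_K,s)=\prod_{\pi_f}L^\semis(s-\dim\Sh/2,\pi_p,r)^{a(\pi_f)\dim\pi_f^K}.
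\]
\end{cor}

The proofs in \cite{SS} and \cite{ChH} have two parts. First, \eqref{e:main} is shown for specially chosen global data, for which base change and Galois representations can be quoted from \cite{HL} and \cite{HT}. Here it follows from Kottwitz' theorem and Chebotarev density, by an argument of Fargues, \cite[Theorem A.7.2]{Far}. The second and much longer part passes from the special data to all data, by making the problem local. It needs integral models at $p$, the cohomology of deformation spaces of $p$-divisible groups, and the count of points from \cite{Sch13}. It then needs the pseudostabilization of this count, a globalization of the local data, and the density theorem of \cite{Shi12}.

We dispense with the second part, by making the first part work for every $\bG$ and every $\pi_f$. This takes two statements. In both, $p$ is as in Theorem \ref{t:main}. A finite place $v$ of $F_0$ that splits in $F$ is called \emph{split}, and so are the places $w$ of $F$ above it. At such a place, $\pi_f$ has a component $\pi_w$, which is a representation of $D_w^\times$.

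\begin{thm}\label{t:bc}
Suppose that $\pi_f$ occurs in some $H^i_\xi$. Then there is an automorphic representation $\Pi$ of $D^\times(\A)$ with $\Pi_w\cong\pi_w$ for all $w|p$ and for almost all split $w$. It is of Lefschetz type (Definition \ref{d:lef}); in particular, it is conjugate selfdual and cohomological.
\end{thm}

Write $\cL(\Pi_w)$ for the semisimple $L$-parameter of $\Pi_w$, twisted by $|\cdot|^{(1-n)/2}$.

\begin{thm}\label{t:gal}
Let $\Pi$ be of Lefschetz type. There are a quadratic extension $F'/F$, split at all places above $p$, and a continuous representation $\rho:\Gal(\bar F/F')\to\GL_n(\Ql)$ such that
\[
\rho|^\semis_{W_{F'_{w'}}}\cong\cL(\Pi_w)\quad\text{whenever } w'|w|v \text{ and } F'_{w'}=F_w=F_{0,v},
\]
with finitely many exceptions, none of them above $p$.
\end{thm}

Theorem \ref{t:bc} comes from comparing a Lefschetz number for the unitary group with a twisted Lefschetz number for $D^\times$. Three things keep the comparison short. First, we insert a power of an invertible Iwahori--Hecke operator at one auxiliary place, which makes all fixed points isolated, and we remove it afterwards by linear algebra. Hence all centralizers are tori, and no Tamagawa numbers, signs or archimedean harmonic analysis appear. Second, we ask for no information at the nonsplit places, so the transfer of functions reduces to Hilbert's Theorem 90. Third, cancellation in the alternating sum is excluded by Kottwitz' theorem itself.

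Theorem \ref{t:gal} is known: it follows from the results of Shin and Chenevier--Harris, \cite{Shi11}, \cite{CH}. Since those results involve the bad reduction of endoscopic Shimura varieties, we do not use them. We deduce the theorem by congruences from the theorem of Harris and Taylor on Galois representations, Theorem \ref{t:HT} below.

Thus the reduction of Shimura varieties enters only through the theorems of Kottwitz and of Harris--Taylor, both of which are also inputs to \cite{SS}. We use in addition the Weil conjectures, the Hasse principle for hermitian forms, some theorems on $\GL_n$ and its inner forms, and the existence of certain supercuspidal types; these are stated where they are needed. The method of \cite{SS} gives more than Theorem \ref{t:main}, namely character identities for Scholze's local test functions and results in endoscopic cases. We do not reprove those.

Most of the devices used here have a history. Base change for unitary groups of division algebras was developed, under various hypotheses, by Clozel, Clozel--Labesse and Harris--Labesse, \cite{Clo}, \cite{CL}, \cite{HL}. Twisted Lefschetz numbers were related to stable orbital integrals by Rohlfs and Speh, \cite{RS}. Test functions with regular support and fixed level go back to Flicker and Labesse, \cite{Fli}, \cite{Lab}. Subsection \ref{ss:good} is a special case of \cite{Kot86}, and the parity argument of Lemma \ref{l:parity} is adapted from \cite{Kot92}. The congruences are those of Scholze, \cite[\S7]{Sch18}, and Fintzen--Shin, \cite{FS}; the latter already use them to construct Galois representations from those of \cite{HT}. We follow the ramified places through these congruences with the Bernstein center, as in \cite{Var}. Our contribution is to combine these devices into a short proof of Theorem \ref{t:bc} without hypotheses, and so to remove the geometry at $p$ from Theorem \ref{t:main}.

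The paper is arranged as follows. Sections \ref{s:norms} and \ref{s:transfer} match conjugacy classes and test functions, and Section \ref{s:lef} compares the two Lefschetz numbers. Theorem \ref{t:bc} is deduced in Section \ref{s:bc}, and Theorem \ref{t:main} in Section \ref{s:main}. Theorem \ref{t:gal} is proved in Section \ref{s:gal}, which does not depend on Section \ref{s:main}.

\medskip

{\bf Notation.} Put $\theta(x)=(x^\ast)^{-1}$, and let $U$ be the unitary group over $F_0$ of elements of $D^\times$ fixed by $\theta$. Adelic, real and complex points of $U$, $D^\times$ and their subgroups are taken after restricting scalars to $\Q$. Write $U_v=U(F_{0,v})$. For $v$ infinite, $U_v\cong U(a_v,n-a_v)$. The algebra $D$ can ramify only at split places. For $w|v$ split, $U_v\cong D_w^\times$ is a direct factor of both $U(\A_f)$ and $\bG(\A_f)$; this defines $\pi_w$ for irreducible admissible representations of either group. We put $e_K=\vol(K)^{-1}\one_K$.

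The semisimple $L$-parameter of an irreducible representation of $D_w^\times$ is obtained by applying the Jacquet--Langlands and local Langlands correspondences to the members of its supercuspidal support, forgetting the monodromy, and taking the direct sum. Uniformizers correspond to geometric Frobenius elements. (The opposite convention amounts to replacing $r$ by its dual, which would not affect the proof.)

\section{Norms and hermitian elements}\label{s:norms}

Let $k$ be $F_0$ or one of its completions, and put $D_k=D\otimes_{F_0}k$. Call $\delta,\delta'\in D_k^\times$ \emph{congruent}, $\delta\sim\delta'$, if $\delta'=g\delta g^\ast$ for some $g\in D_k^\times$. The \emph{norm} of $\delta$ is $\cN\delta=\delta\theta(\delta)$. Congruent elements have conjugate norms, and $\delta$ is hermitian if and only if $\cN\delta=1$. An element is \emph{regular} if its reduced characteristic polynomial is separable.

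Fix $\delta$ such that $\gamma=\cN\delta$ is regular. The centralizer of $\gamma$ in $D_k$ is the \'etale algebra $L$ generated by $\gamma$ over $F\otimes_{F_0}k$. From $\delta=\gamma\delta^\ast$ we get $\delta\gamma^\ast\delta^{-1}=\gamma^{-1}$. Hence $\bar y=\delta y^\ast\delta^{-1}$ defines the involution of $L$ that inverts $\gamma$ and is complex conjugation on $F$. Let $L_0$ be its fixed algebra, so that $L=L_0\otimes_{F_0}F$, and let $T$ be the torus $\{y\in L\mid y\bar y=1\}$. For $y\in L^\times$,
\begin{equation}\label{e:norm}
\cN(y\delta)=y\bar y^{-1}\gamma,\qquad y\delta y^\ast=y\bar y\,\delta .
\end{equation}
By Hilbert's Theorem 90, we may choose $c\in L^\times$ with $c/\bar c=\gamma$. Then $h=c^{-1}\delta$ is hermitian. Put
\[
C=L_0^\times/N_{L/L_0}L^\times,\qquad C^1=\{x\in C\mid xh\sim1\}.
\]
The set $C^1$ may be empty. For $x\in C^1$, write $xh=gg^\ast$ and put $\gamma_x=g^{-1}\gamma g$.

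\begin{lem}\label{l:classes}
The elements $x\delta$, $x\in C$, are a set of representatives for the congruence classes whose norm is conjugate to $\gamma$. The elements $\gamma_x$, $x\in C^1$, are a set of representatives for the conjugacy classes of $U(k)$ that are conjugate to $\gamma$ in $D_k^\times$. All stabilizers are identified with $T$. Every regular element of $U(k)$ is a norm.
\end{lem}

\begin{proof}
If $\cN\delta'=\gamma$, then $\delta'\gamma^\ast\delta'^{-1}=\gamma^{-1}$, so $\delta'\delta^{-1}\in L$. A congruence between two such elements commutes with $\gamma$, so it lies in $L$ as well. The first assertion now follows from \eqref{e:norm}.

Next, $g^{-1}\gamma g\in U(k)$ if and only if $\gamma gg^\ast\gamma^\ast=gg^\ast$. As $\gamma h\gamma^\ast=h$, this says that $gg^\ast=xh$ with $x\in L^\times$; and $x\in L_0^\times$ by \eqref{e:norm}. The conjugacy classes in question correspond to the double cosets $L^\times gU(k)$ of such $g$. The coset $gU(k)$ is determined by $x$, and replacing $g$ by $yg$ multiplies $x$ by $y\bar y$. This gives the second assertion, and the stabilizers are read off in the same way. Finally, a regular $\gamma\in U(k)$ can be written as $c/c^\ast=\cN c$, with $c$ in its centralizer.
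\end{proof}

Now let $k=F_0$. Then $L$ is a field, because $D$ is a division algebra. Call $\gamma$ \emph{elliptic} if it has absolute value $1$ under every embedding $L\to\C$. In this case $L$ is a CM field with totally real subfield $L_0$. Write $C_v$ and $C_v^1$ for the local sets defined by the same $\delta$ and $c$, and put
\[
N_D=2^{n[F_0:\Q]-1},\qquad N_U=\prod_{v|\infty}\binom{n}{a_v}.
\]

\begin{lem}\label{l:count}
If $\gamma$ is elliptic, then every fibre of
\[
C\to\bigoplus_{v\nmid\infty}C_v,\quad\text{resp.}\quad C^1\to\Big\{(x_v)\in\bigoplus_{v\nmid\infty}C_v\ \Big|\ x_v\in C^1_v\text{ for all }v\nmid\infty\Big\},
\]
has exactly $N_D$, resp.\ $N_U$, elements.
\end{lem}

\begin{proof}
Let $\omega$ be the quadratic character of $F/F_0$. Class field theory for $L/L_0$ identifies $C$ with the kernel of
\begin{equation}\label{e:cft}
\bigoplus_{\text{all }v}C_v\to\{\pm1\},\qquad (x_v)\mapsto\prod_v\omega_v(N_{L_0/F_0}x_v).
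\end{equation}
For $v$ infinite, $C_v=\{\pm1\}^n$, and \eqref{e:cft} is the product of the signs. This proves the first claim.

If $x_vh=gg^\ast$, then taking reduced norms gives $\omega_v(N_{L_0/F_0}x_v)=\omega_v(\Nrd h)$. By the product formula, any element of $\bigoplus_vC_v$ with all components in $C^1_v$ therefore lies in $C$. It even lies in $C^1$, by Landherr's Hasse principle: hermitian elements of $D^\times$ that are congruent at all places are congruent, \cite[Chapter 10, \S6]{Scha}. So the fibres of the second map are copies of $\prod_{v|\infty}C^1_v$.

For $v$ infinite, identify $D_v$ with $M_n(\C)$ so that $L_v$ is the diagonal. Then $y^\ast=J\,{}^t\bar yJ^{-1}$ for a hermitian matrix $J$ of signature $(a_v,n-a_v)$. The matrix $hJ$ is hermitian and commutes with $L_v$, so it is real and diagonal. Moreover $xh\sim1$ if and only if $xhJ$ has the signature of $J$. Thus $|C_v^1|=\binom n{a_v}$.
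\end{proof}

\section{Transfer of test functions}\label{s:transfer}

Let $v$ be a finite place of $F_0$. For $f\in C_c^\infty(U_v)$ and $\phi\in C_c^\infty(D_v^\times)$, we have the orbital integrals
\[
O_\gamma(f)=\int_{T\backslash U_v}f(u^{-1}\gamma u)\,du,\qquad TO_\delta(\phi)=\int_{T\backslash D_v^\times}\phi(g^{-1}\delta\theta(g))\,dg .
\]
We say that $f$ and $\phi$ \emph{match} if, for every $\delta$ with regular norm $\gamma$,
\begin{equation}\label{e:match}
\sum_{x\in C}TO_{x\delta}(\phi)=\sum_{x\in C^1}O_{\gamma_x}(f),
\end{equation}
the same measure on $T$ being used in all terms. By Lemma \ref{l:classes}, neither side depends on $c$. So we are free to choose $c=c(\gamma)$, compatibly with conjugation. If $xh=gg^\ast$, then $g^{-1}x\delta\theta(g)=c(\gamma_x)$. Hence \eqref{e:match} follows from the two conditions
\begin{itemize}
\item[(a)] $TO_\delta(\phi)=0$ unless $c^{-1}\delta\sim1$;
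\item[(b)] $TO_{c(\gamma)}(\phi)=O_\gamma(f)$ for regular $\gamma\in U_v$.
\end{itemize}

\subsection{Split places: Convolution}\label{ss:split}

Here $D_v^\times=U_v\times U_v$, with the product measure, and $\theta$ exchanges the factors. The group $C$ is trivial, and we may take $\delta=(\gamma,1)$. For $\phi=f_1\otimes f_2$,
\[
TO_\delta(\phi)=\int f_1(g_1^{-1}\gamma g_2)f_2(g_2^{-1}g_1)\,dg_2\,dg_1=O_\gamma(f_1\ast f_2).
\]
So a $K_v$-biinvariant function $f$ matches $f\otimes e_{K_v}$. For an admissible representation $\pi$ of $U_v$, with $\theta$ acting on $\pi\otimes\pi$ by exchanging the factors, we have
\begin{equation}\label{e:swap}
\tr\big((f\otimes e_{K_v})\theta\,|\,\pi\otimes\pi\big)=\tr(f|\pi).
\end{equation}

\subsection{Good inert places: Unit elements}\label{ss:good}

Call a nonsplit finite place $v$ \emph{good} if $F_v/F_{0,v}$ is unramified and $(D_v,\ast)$ is isomorphic to $M_n(F_v)$ with the conjugate transpose. Almost all nonsplit places are good. Let $\cO_v\subset F_v$ be the ring of integers. We choose the isomorphisms so that, for almost all $v$, the ring $M_n(\cO_v)$ is the completion of a fixed order in $D$. Give $\tilde K=\GL_n(\cO_v)$ and $K=\tilde K\cap U_v$ volume $1$. We claim that $\one_K$ and $\one_{\tilde K}$ match.

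Both sides of \eqref{e:match} vanish unless $\gamma$ is conjugate into $\tilde K$. In that case, $R=\cO_v[\gamma]$ is an order in $L$ which is stable under the involution. It is \'etale of degree $2$ over its semilocal ring of invariants, so by Hilbert's Theorem 90 we can take $c\in R^\times$. Consider
\[
g^{-1}\delta\theta(g)=(g^{-1}cg)\cdot(g^{-1}h\theta(g)).
\]
If the left side is in $\tilde K$, then so is its norm $g^{-1}\gamma g$; and if $g^{-1}\gamma g\in\tilde K$, then $g^{-1}cg\in\tilde K$. Thus the left side is in $\tilde K$ if and only if both $g^{-1}\gamma g$ and $g^{-1}h\theta(g)$ are. Every hermitian element of $\tilde K$ has the form $kk^\ast$ with $k\in\tilde K$, since a unimodular hermitian lattice has an orthonormal basis. This gives (a). If $h=1$, the condition becomes $g\in U_v\tilde K$ and $g^{-1}\gamma g\in\tilde K$. As $U_v\tilde K/\tilde K=U_v/K$, we get (b).

\subsection{The remaining places: Cayley transform}\label{ss:bad}

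Let $U_v^\circ$ be the open set of $\gamma\in U_v$ for which $1+\gamma$ is invertible. We claim that every $f\in C_c^\infty(U_v^\circ)$ matches some $\phi$. This applies in particular to $f=e_{K_v}$, for all small $K_v$.

Whenever $1+\gamma$ is invertible, take $c(\gamma)=\gamma(1+\gamma)^{-1}$. Then $h=(1+\gamma^{-1})\delta=\delta+\delta^\ast$. The map $\gamma\mapsto c(\gamma)$ identifies $U_v^\circ$ with $\{\delta\in D_v^\times\mid\delta+\delta^\ast=1\}$, with inverse $\cN$. Moreover $g\mapsto gg^\ast$ is a submersion to the space of hermitian elements. Therefore
\[
D_v^\times\times^{U_v}U_v^\circ\to D_v^\times,\qquad (g,\gamma)\mapsto g\,c(\gamma)g^\ast,
\]
is a homeomorphism onto the open set $\Omega=\{\delta\mid\delta+\delta^\ast\sim1\}$. Choose $\alpha\in C_c^\infty(D_v^\times)$ with integral $1$. Define $\phi$ to be zero outside $\Omega$, and put
\[
\phi(g\,c(\gamma)g^\ast)=\int_{U_v}\alpha(gu)f(u^{-1}\gamma u)\,du .
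\]
Both sides of \eqref{e:match} vanish if $1+\gamma$ is not invertible. Otherwise (a) holds by the definition of $\Omega$, and (b) follows by integrating over $g$ first.

\section{Comparison of Lefschetz numbers}\label{s:lef}

In this section, $\xi$ may be any irreducible algebraic representation of $U(\C)$. Let $X_U$ be the symmetric space of $U(\R)$. Put $X_D=D^\times(\R)/K_\infty\R_{>0}$, where $K_\infty$ is a $\theta$-stable maximal compact subgroup. We have $D^\times(\C)=U(\C)\times U(\C)$, with $\theta$ exchanging the factors. This group acts on $V=\xi\otimes\xi$, and so does $\theta$, again by exchanging the factors. The number $\tr(\delta\theta|V)$ is the character of $\xi$ at any element of $U(\C)$ conjugate to $\cN\delta$; we denote it by $\tr\xi(\cN\delta)$.

As $D$ is a division algebra, the spaces
\[
U(F_0)\backslash X_U\times U(\A_f)/K,\qquad D^\times\backslash X_D\times D^\times(\A_f)/K
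\]
are compact manifolds for small $K$. Let $H^i_U$ and $H^i_D$ be the direct limits of their cohomology groups, with coefficients in $\xi$ and $V$ respectively. They are admissible representations of $U(\A_f)$ and $D^\times(\A_f)\rtimes\langle\theta\rangle$.

\begin{lem}\label{l:lef}
Let $\phi\in C_c^\infty(D^\times(\A_f))$. Suppose that every $\delta\in D^\times$ which is congruent in $D^\times(\A_f)$ to an element of the support of $\phi$ has regular norm. Then
\[
\tr(\phi\theta|H^\ast_D)=\sum_\delta\vol\big(T(F_0)\backslash T(\A_f)\big)\,TO_\delta(\phi)\,\tr\xi(\cN\delta),
\]
summed over the congruence classes in $D^\times$ with regular elliptic norm. Under the analogous assumption on $f\in C_c^\infty(U(\A_f))$,
\[
\tr(f|H^\ast_U)=\sum_\gamma\vol\big(T(F_0)\backslash T(\A_f)\big)\,O_\gamma(f)\,\tr\xi(\gamma),
\]
summed over the regular elliptic conjugacy classes in $U(F_0)$. Both sums are finite.
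\end{lem}

\begin{proof}
We prove the first formula; for the second, omit $\theta$. We may assume that $\phi=\vol(K)^{-1}\one_{KgK}$, with $K$ small and $\theta$-stable. Then $\phi\theta$ is induced by a correspondence whose two projections are finite coverings and local isometries. Its fixed points are the $D^\times$-orbits of triples $(\delta,x,yK)$ with
\[
\delta\in D^\times,\qquad \delta\theta(x)=x\in X_D,\qquad y^{-1}\delta\theta(y)\in KgK .
\]
The trace on the stalk at such a point is $\tr(\delta\theta|V)$, and $\gamma=\cN\delta$ is regular by assumption.

The isometry $\delta\theta$ of $X_D$ has a fixed point if and only if its square $\gamma$ has one: if $\gamma x=x$, take the midpoint of $x$ and $\delta\theta(x)$. This happens if and only if all complex embeddings of $\gamma$ have the same absolute value. As $\gamma\bar\gamma=1$, this means that $\gamma$ is elliptic.

In that case, the Cartan decomposition at a fixed point $x$ lifts the tangent space to a $\delta\theta$-stable subspace of the Lie algebra $D\otimes\R$, consisting of semisimple elements with real eigenvalues. The invariants of $\delta\theta$ in $D\otimes\R$ form the Lie algebra of the compact group $T(\R)$, so they meet this subspace in $0$. Hence the differential $A$ of $\delta\theta$ at $x$ is orthogonal without eigenvalue $1$, and $\det(1-A)>0$. Also $x$ is the only fixed point, since the geodesic joining two fixed points would be fixed.

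So all fixed points of the correspondence are nondegenerate, of index $1$. Those belonging to a given $\delta$ are the orbits of $T(F_0)$, which acts freely, on the set of cosets $yK$ as above. Their number is $\vol(T(F_0)\backslash T(\A_f))\,TO_\delta(\phi)$. The Lefschetz fixed point formula gives the result.
\end{proof}

Fix an \emph{auxiliary place} $v_0$, by which we mean a split place at which $D$ is split. Let $I\subset U_{v_0}=\GL_n(F_{0,v_0})$ be the standard Iwahori subgroup.

\begin{thm}\label{t:compare}
Let $f=\prod_vf_v$ and $\phi=\prod_v\phi_v$ match at all finite places, with $f_{v_0}=e_I$ and $\phi_{v_0}=e_I\otimes e_I$. Then
\[
N_U^{-1}\tr(f|H^\ast_U)=N_D^{-1}\tr(\phi\theta|H^\ast_D).
\]
\end{thm}

\begin{proof}
Let $\varpi$ be a uniformizer at $v_0$, let $t=\diag(1,\varpi,\dots,\varpi^{n-1})$, and put $u=\vol(I)^{-1}\one_{ItI}$. By the Iwahori--Matsumoto relations, $u$ is invertible in the Iwahori--Hecke algebra, $(ItI)^j=It^jI$, and $u^j=\vol(I)^{-1}\one_{It^jI}$. If $g\in It^jI$, then all powers of $g$ have the same elementary divisors as those of $t^j$. So the eigenvalues of $g$ have valuations $0,j,\dots,(n-1)j$, and $g$ is regular if $j\geq1$.

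Let $f_j$ and $\phi_j$ be obtained from $f$ and $\phi$ by putting $u^j$ and $u^j\otimes e_I$ at $v_0$. They match everywhere, and for $j\geq1$ Lemma \ref{l:lef} applies to both. Group the terms of the two formulas by the $D^\times$-conjugacy class of the regular elliptic norm $\gamma$, and remove the common factor $\vol(T(F_0)\backslash T(\A_f))\tr\xi(\gamma)$. By Lemmas \ref{l:classes} and \ref{l:count}, what remains is
\begin{align*}
\sum_{x\in C}TO_{x\delta}(\phi_j)&=N_D\prod_{v\nmid\infty}\ \sum_{x\in C_v}TO_{x\delta}(\phi_{j,v}),\\
\sum_{x\in C^1}O_{\gamma_x}(f_j)&=N_U\prod_{v\nmid\infty}\ \sum_{x\in C^1_v}O_{\gamma_x}(f_{j,v}).
\end{align*}
Here, as usual, only $x=1$ contributes at almost all $v$, because $\gamma$ generates the maximal order of $L_v$ and $L_v/L_{0,v}$ is unramified. The two products agree by \eqref{e:match}. This proves the identity for $f_j$ and $\phi_j$, for all $j\geq 1$.

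The traces are taken on finite-dimensional spaces independent of $j$, on which $u$, resp.\ $u\otimes e_I$, acts invertibly. Choose a polynomial $P$ with $P(0)=0$ such that $P-1$ is divisible by the characteristic polynomials of both operators. The corresponding linear combination of the identities for $j\ge1$ is the identity for $j=0$.
\end{proof}

\section{Base change -- proof of Theorem \ref{t:bc}}\label{s:bc}

\begin{definition}\label{d:lef}
A unitary automorphic representation $\Pi$ of $D^\times(\A)$ is \emph{of Lefschetz type} if $\Pi\cong\Pi\circ\theta$ and, for every infinite place $v$, the alternating trace of $\theta$ on $H^\ast(\mathrm{Lie}\,D_v^\times,K_{\infty,v};\Pi_v\otimes V_v)$ is nonzero. Here $V=\bigotimes_{v|\infty}V_v$.
\end{definition}

For each $v$, the action of $\theta$ on $\Pi_v$ is by an intertwining involution, which is unique up to sign. At split places we take the exchange of factors, and at good places where $\Pi$ is unramified we take the one that fixes the spherical vector. Note that $\Pi\cong\Pi\circ\theta$ forces $\R_{>0}$ to act trivially.

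Matsushima's formula, together with multiplicity one for $D^\times$ (Theorem \ref{t:JL}), gives
\begin{equation}\label{e:spec}
\tr(\phi\theta|H^\ast_D)=\sum_{\Pi\text{ of Lefschetz type}}c_\Pi\prod_{v\nmid\infty}\tr(\phi_v\theta|\Pi_v),\qquad c_\Pi\neq0 .
\end{equation}
Indeed, only $\theta$-stable $\Pi$ contribute to the trace, and $\pm2c_\Pi$ is the product of the alternating traces in Definition \ref{d:lef}. The factor $2$ comes from the Lie algebra of $\R_{>0}$, on which $\theta$ acts by $-1$.

Next we relate $H^i_U$ to the Shimura variety.

\begin{lem}\label{l:restrict}
A family $(\pi_w)_{w\text{ split}}$ comes from a constituent of $H^i_\xi$ if and only if it comes from a constituent of $H^i_U$.
\end{lem}

\begin{proof}
The space $X_U$ is a connected component of the hermitian domain of $\bG$. Suppose that the multipliers of $K\subset\bG(\A_f)$ are all $\equiv1\bmod 3$. Then an element of $\bG(\Q)\cap U(\A_f)K$ has multiplier $1$. Hence the manifold for $U$ of level $K\cap U(\A_f)$ embeds into $\Sh_K(\C)$ as a union of components, and the restriction map $H^i_\xi\to H^i_U$ is surjective and $U(\A_f)$-equivariant. By real approximation, every component of the Shimura variety is a $\bG(\A_f)$-translate of the neutral one. So the kernel contains no nonzero $\bG(\A_f)$-subrepresentation. Both representations are semisimple, and the lemma follows.
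\end{proof}

\begin{lem}\label{l:parity}
Suppose that $\pi_f$ occurs in $H^i_\xi$, that $\pi'_f$ occurs in $H^{i'}_\xi$, and that $\pi_w\cong\pi'_w$ for almost all split $w$. Then $i\equiv i'\bmod 2$.
\end{lem}

\begin{proof}
Choose a large prime $q$ that splits completely in $F$, and a prime of $E$ above it. The sheaf $\mathcal F_\xi$ is a Tate twist of a summand of the cohomology of a power of the universal abelian scheme. So by \cite{Del}, each $\sigma^j(\pi_f)$ is pure at this prime, of weight $j+w_\xi$, where $w_\xi$ depends only on $\xi$. In $\sigma(\pi_f)$ there is therefore no cancellation, and a Frobenius eigenvalue of weight $j+w_\xi$ has multiplicity of sign $(-1)^j$. By Kottwitz' theorem, all these multiplicities have the sign of $a(\pi_f)$. Thus $a(\pi_f)\ne0$, and all weights of $(r\circ\varphi_{\pi_q})|\cdot|^{-\dim\Sh/2}$ are congruent to $i+w_\xi$ modulo $2$. The same holds for $\pi'_f$ and $i'$.

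Now $\bG(\Q_q)=\Q_q^\times\times\prod_{v|q}U_v$, so $\pi_q$ and $\pi'_q$ differ by a character of the first factor. Let $Z$ be the center of $\bG$. The central characters of the automorphic representations giving rise to $\pi_f$ and $\pi'_f$ agree on $Z(\R)$, where they are determined by $\xi$. As $Z(\Q)Z(\R)\backslash Z(\A)$ is compact, their ratio is unitary. Hence $r\circ\varphi_{\pi_q}$ and $r\circ\varphi_{\pi'_q}$ differ by a unitary character, and they have the same weights.
\end{proof}

We call $U$ \emph{definite} if $U(\R)$ is compact.

\begin{prop}\label{p:bc}
Let $(D,\ast,\xi)$ be as in the introduction, or let $U$ be definite. Let $\pi$ be a constituent of $H^i_U$ with $\pi_{v_0}^I\neq0$. Then there is a $\Pi$ of Lefschetz type with $\Pi_w\cong\pi_w$ for all split $w\nmid v_0$.
\end{prop}

\begin{proof}
At each nonsplit finite place take $f_v=e_{K_v}$ with $\pi_v^{K_v}\ne0$, where $K_v$ is as in Subsection \ref{ss:good} for almost all $v$, and as in Subsection \ref{ss:bad} otherwise. Let $\phi_v$ be the matching function found there. At $v_0$ take $e_I$ and $e_I\otimes e_I$. Let $\Sigma$ be the set of the other split places of $F_0$. Let $f_\Sigma=\prod_{v\in\Sigma}f_v$ be arbitrary, and for $v\in\Sigma$ take $\phi_v$ as in Subsection \ref{ss:split}. By \eqref{e:swap} and \eqref{e:spec}, Theorem \ref{t:compare} becomes
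\begin{equation}\label{e:chars}
\sum_{\pi'}b(\pi')\tr(f_\Sigma|\pi'_\Sigma)=\sum_{\Pi\text{ of Lefschetz type}}b(\Pi)\tr(f_\Sigma|\Pi_\Sigma).
\end{equation}
Here $\Pi_\Sigma=\bigotimes\Pi_w$, with one $w$ above each $v\in\Sigma$, and
\begin{align*}
b(\pi')&=N_U^{-1}\Big(\sum_j(-1)^j[H^j_U:\pi']\Big)\prod_{v\notin\Sigma,\,v\nmid\infty}\tr(f_v|\pi'_v),\\
b(\Pi)&=N_D^{-1}c_\Pi\prod_{v\notin\Sigma,\,v\nmid\infty}\tr(\phi_v\theta|\Pi_v).
\end{align*}
For $f_\Sigma$ of a given level, only finitely many terms occur. By linear independence of characters, each irreducible representation of $\prod'_{v\in\Sigma}U_v$ has the same total coefficient on the two sides.

The traces in $b(\pi')$ are dimensions. By Lemmas \ref{l:restrict} and \ref{l:parity}, every $\pi'$ with $\pi'_\Sigma\cong\pi_\Sigma$ occurs only in degrees congruent to $i$ modulo $2$. If $U$ is definite this is trivial, as there is only degree $0$. So $(-1)^ib(\pi')\geq0$ for all these $\pi'$, with strict inequality for $\pi'=\pi$. Therefore $\pi_\Sigma$ occurs on the right side of \eqref{e:chars}.
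\end{proof}

Theorem \ref{t:bc} follows from Lemma \ref{l:restrict} and the proposition, on choosing $v_0\nmid p$ where $\pi_f$ is unramified.

\section{Cohomology of Shimura varieties -- proof of Theorem \ref{t:main}}\label{s:main}

If $\pi_f$ occurs in no $H^i_\xi$, then $a(\pi_f)=0$ by Kottwitz' theorem, and there is nothing to prove. Otherwise, let $F'$ and $\rho$ be given by Theorems \ref{t:bc} and \ref{t:gal}. We shall turn $\rho$ into a global parameter for $\bG$ over a number field contained in $\Q_p$. We cannot use an imaginary quadratic subfield of $F$ for this, as in \cite{Far}, since there may be none.

Every place of $F_0$ above $p$ splits completely in $F'$. So the finite \'etale $\Q$-scheme $\Res_{F_0/\Q}\Spec F'$ has a $\Q_p$-point. This gives a number field $M\subset\Q_p$ and a homomorphism of $F_0$-algebras
\[
\iota:F'\to A=F_0\otimes_\Q M .
\]
Then $F\otimes_\Q M=A\times A$. The multiplier and the first projection give
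\begin{equation}\label{e:GM}
\bG_M=\G_m\times\Res_{A/M}(D\otimes_FA)^\times .
\end{equation}
The dual group is the product of $\G_m$ and of one copy of $\GL_n$ for each geometric point of $\Spec A$ over $M$, and $\Gal(\bar\Q/M)$ permutes these copies. Up to conjugacy, an $\ell$-adic $L$-homomorphism
\[
\varphi:\Gal(\bar\Q/M)\to{}^L(\bG_M)
\]
is therefore the same as a pair consisting of a character of $\Gal(\bar\Q/M)$ and a local system of rank $n$ on $\Spec A$.

For the local system we take $\iota^\ast\rho$. For the character, let $\nu:\G_m\to Z_M$ be the inclusion of the first factor of \eqref{e:GM}. Let $\omega_\pi$ be the central character of an automorphic representation through which $\pi_f$ contributes to the cohomology. On $Z(\R)$ it is inverse to the central character of $\xi$. So $\chi=\omega_\pi\circ N_{M/\Q}\circ\nu$ is an algebraic Hecke character of $M$, and we take the associated $\ell$-adic character. This defines $\varphi$.

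Let $\fq$ be a place of $M$ with $M_\fq=\Q_q$, where either $q=p$ or $q$ is large. For each $v|q$, the map $\iota$ singles out places $w'|w|v$ with $F'_{w'}=F_w=F_{0,v}$. Under \eqref{e:GM},
\[
\bG(\Q_q)=\Q_q^\times\times\prod_{v|q}D_w^\times,\qquad\pi_q=\chi_\fq\otimes\bigotimes_{v|q}\pi_w .
\]
We have $\rho|^\semis_{W_{F'_{w'}}}\cong\cL(\pi_w)$. Hence, after semisimplifying these representations, the restriction of $\varphi$ to $W_{M_\fq}$ is $\varphi_{\pi_q}$, multiplied by the scalar $|\cdot|^{(1-n)/2}$ in each copy of $\GL_n$. The semisimplification does not change the traces of $r\circ\varphi$, because it is a limit of conjugates.

It remains to adjust the twist. The components of $\mu$ in the copies of $\GL_n$ have the form $z\mapsto\diag(z,\dots,z,1,\dots,1)$, with $z$ repeated $a_1,a_2,\dots$ times. So $\dim\Sh=\sum_ja_j(n-a_j)$, and a scalar $z$, placed in each copy, acts on $r$ by $z^{-\sum_j a_j}$. The number
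\[
b=\tfrac12\Big(\dim\Sh+(n-1)\sum_ja_j\Big)=\tfrac12\sum_ja_j(2n-1-a_j)
\]
is an integer. Form the compositum $EM$ inside $E_\fp$, and let $R$ be the representation $r\circ\varphi$ of $\Gal(\bar\Q/EM)$, twisted by the $(-b)$-th power of the cyclotomic character. On the Weil group of any place of $EM$ above a place $\fq$ as before, $R$ has the same character as $(r\circ\varphi_{\pi_q})|\cdot|^{-\dim\Sh/2}$.

By Kottwitz' theorem, the continuous class functions $\tr\sigma(\pi_f)$ and $a(\pi_f)\tr R$ thus agree on the Weil groups of almost all degree one primes of $EM$. By Chebotarev's theorem, they agree on all of $\Gal(\bar\Q/EM)$. The inclusion $EM\subset E_\fp$ defines a place with Weil group $W_{E_\fp}$, lying above the place of $M$ given by $M\subset\Q_p$. Restricting to this Weil group gives \eqref{e:main}.\qed

\section{Galois representations -- proof of Theorem \ref{t:gal}}\label{s:gal}

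We use the following two theorems. For representations of $\GL_m$, the twist in the definition of $\cL$ is $|\cdot|^{(1-m)/2}$.

\begin{thm}[{\cite[Theorem VII.1.9]{HT}}]\label{t:HT}
Let $\tau$ be a conjugate selfdual cuspidal automorphic representation of $\GL_m$ over a CM field. Suppose that $\tau_\infty$ has the infinitesimal character of an algebraic representation, and that $\tau$ is square integrable at some finite place. Then there is a continuous $m$-dimensional $\ell$-adic Galois representation whose restriction to the Weil group at $w$ has semisimplification $\cL(\tau_w)$, for all finite $w\nmid\ell$.
\end{thm}

\begin{thm}[\cite{MW}, {\cite[Theorem 5.1]{Bad}}]\label{t:JL}
The unitary discrete automorphic representations of $\GL_n(\A_F)$ are the Langlands quotients $\Speh(\tau,d)$ of $\tau|\cdot|^{(d-1)/2}\times\dots\times\tau|\cdot|^{(1-d)/2}$, where $n=md$ and $\tau$ is unitary cuspidal on $\GL_m$. The pair $(\tau,d)$ is unique.

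Multiplicity one and strong multiplicity one hold for $D^\times$. There is an injection $\JL$ from the unitary automorphic representations of $D^\times(\A)$ to the representations $\Speh(\tau,d)$, such that $\JL(\Pi)_w\cong\Pi_w$ where $D$ is split. At the other places, the characters of $\JL(\Pi)_w$ and $\Pi_w$ agree up to a sign on regular elements with equal characteristic polynomial. The image of $\JL$ consists of the representations whose character, at each of these other places, does not vanish identically on the regular classes coming from $D_w^\times$.
\end{thm}

We have $\cL(\Pi_w)=\cL(\JL(\Pi)_w)$ for all finite $w$. To see this where $D$ is ramified, write $\JL(\Pi)_w$ as a combination of standard modules with the same supercuspidal support. The character relation takes each of them either to zero or, up to sign, to the corresponding standard module of $D_w^\times$, \cite[\S2]{Bad}. All constituents of the latter have the same semisimple parameter as $\JL(\Pi)_w$, by the description of discrete series in \cite{Tad90}. (This is needed only if $D$ is ramified above $p$.)

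\subsection{A supercuspidal component: Harris--Taylor}

\begin{lem}\label{l:sc}
Let $\Pi$ be of Lefschetz type, and supercuspidal at some finite place $w_1$. Then there is a continuous $\rho_\Pi:\Gal(\bar F/F)\to\GL_n(\Ql)$ with $\rho_\Pi|_{W_{F_w}}^\semis\cong\cL(\Pi_w)$ for all finite $w\nmid\ell$.
\end{lem}

\begin{proof}
Write $\JL(\Pi)=\Speh(\tau,d)$. By uniqueness, $\tau$ is conjugate selfdual. If the unitary generic representation $\tau_{w_1}$ were not square integrable, then it would be properly induced, and so would $\JL(\Pi)_{w_1}$, \cite{Tad86}. The character of $\Pi_{w_1}$ would then vanish on all elements with irreducible characteristic polynomial. For a supercuspidal representation this contradicts the orthogonality relations.

As $\Pi_\infty$ is cohomological, its infinitesimal character at each complex embedding consists of $n$ distinct elements of $\frac{n-1}2+\Z$. So that of $\tau$ consists of $m$ distinct elements of $\frac{n-d}2+\Z=\frac{m-1}2+\frac\kappa2+\Z$, where $\kappa=(m-1)(d-1)$. Choose a unitary Hecke character $\eta$ of $F$ that restricts to $\omega^\kappa$ on the ideles of $F_0$. Then Theorem \ref{t:HT} applies to $\tau\otimes\eta$, and the Hecke character $\eta^{-1}|\cdot|^{-\kappa/2}$ is algebraic. Since
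\[
\cL(\Pi_w)=\bigoplus_{i=0}^{d-1}\cL(\tau_w\otimes\eta_w)\otimes\eta_w^{-1}|\cdot|^{-\kappa/2-i},
\]
the corresponding sum of Galois representations is the required $\rho_\Pi$.
\end{proof}

\begin{rem}
By \cite{Shi11} and \cite{CH}, Theorem \ref{t:HT} holds without the square integrable place. A reader who grants this obtains Theorem \ref{t:gal} from the proof just given, and can stop here.
\end{rem}

\subsection{Definite groups: Congruences}

The local input is the following result of Fintzen--Shin and Beuzart-Plessis, \cite[Theorem C and Appendix D]{FS}. A connected reductive group over an $\ell$-adic field has a decreasing basis of compact open subgroups $J_j$, with smooth homomorphisms $\lambda_j:J_j\to\Z/\ell^j$, such that for every nontrivial character $\psi$ of $\Z/\ell^j$, all irreducible smooth representations containing $\psi\circ\lambda_j$ are supercuspidal.

\begin{prop}\label{p:cong}
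Suppose that $U$ is definite, that some place $v_1|\ell$ is split, and that $v_0\nmid\ell$. Let $\pi$ be a constituent of $H^0_U$ with $\pi_{v_0}^I\ne0$. Then there is a continuous $\rho:\Gal(\bar F/F)\to\GL_n(\Ql)$ with $\rho|^\semis_{W_{F_w}}\cong\cL(\pi_w)$ for all split $w\nmid\ell v_0$.
\end{prop}

\begin{proof}
Choose a small $K=\prod_v K_v$ with $\pi^K\neq0$ and $K_{v_0}=I$, and let $K_\ell$ be its part above $\ell$. Let $\cO$ be the ring of integers of a large finite extension of $\Q_\ell$, and let $\Lambda$ be a $K_\ell$-stable $\cO$-lattice in $\xi$. For a $K_\ell$-module $B$, let $S(K,B)$ be the module of functions $\beta:U(F_0)\backslash U(\A_f)\to B$ with $\beta(yk)=k_\ell^{-1}\beta(y)$ for $k\in K$. This is an exact functor of $B$, because $K$ is small. Hecke operators away from $\ell$ act on it, and $S(K,\Lambda)\otimes\Ql=(H^0_U)^K$.

For $w\nmid\ell v_0$ split and $s\in W_{F_w}$, the function $\pi'\mapsto\tr(s|\cL(\pi'))$ on irreducible representations of $D_w^\times$ depends only on the supercuspidal support, and is regular in its unramified twists. It is therefore given by an element of the Bernstein center, \cite{Ber}. Let $z_s$ be the resulting central Hecke operator of level $K$. For almost all $w$, and $s$ a Frobenius element, $z_s$ is the double coset operator of $\diag(\varpi_w,1,\dots,1)$. Let $\mathcal S$ be the set of these Frobenius elements. Its conjugates are dense in $\Gal(\bar F/F)$, as the split places have density one.

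Fix one further element $s_0\in W_{F_w}$, at any split $w\nmid\ell v_0$. After enlarging $\cO$, some multiple $\ell^az_{s_0}$ is an $\cO$-linear combination of double coset operators. Let $\T$ be the commutative $\cO$-algebra generated by $\ell^az_{s_0}$ and the $z_s$, $s\in\mathcal S$. It acts on $\pi^K$ by a character $\chi_\pi$. Enlarging $\cO$ again, choose an eigenvector $\beta\in S(K,\Lambda)$ for $\chi_\pi$ which is not divisible by a uniformizer.

For large $j$, let $K_j\subset K$ be obtained by replacing $K_{v_1}$ with $J_j$. Let $K_j$ act on
\[
A_j=\cO[X]/(1+X+\dots+X^{\ell^j-1})
\]
through $X^{\lambda_j}$, and let $\T_j$ be the image of $\T$ in the endomorphisms of $S(K_j,\Lambda\otimes A_j)$. Setting $X=1$ gives a surjection
\[
S(K_j,\Lambda\otimes A_j)\to S(K_j,\Lambda/\ell^j).
\]
The target contains the reduction of $\beta$, whose annihilator in $\cO$ is $(\ell^j)$. Hence $\chi_\pi\bmod\ell^j$ factors through $\T_j$.

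On the other hand, $A_j\otimes\Ql$ is the sum of the characters $\psi\circ\lambda_j$ with $\psi\neq1$. So the finitely many $\pi'$ that contribute to $S(K_j,\Lambda\otimes A_j)\otimes\Ql$ are supercuspidal at $v_1$, and $\T_j$ is a compact subring of $\prod_{\pi'}\Ql$. Proposition \ref{p:bc} and Lemma \ref{l:sc} attach a Galois representation to each $\pi'$. Their traces form a continuous $n$-dimensional pseudocharacter
\[
\Theta_j:\Gal(\bar F/F)\to\prod_{\pi'}\Ql,\qquad\Theta_j(s)=z_s\quad\text{for }s\in\mathcal S\cup\{s_0\}.
\]
By density, $\Theta_j$ takes values in $\T_j$. Composing with $\chi_\pi$, we get continuous pseudocharacters with values in $\cO/\ell^j$. They are compatible on $\mathcal S$, hence everywhere. Their limit $\Theta$ is a continuous $\cO$-valued pseudocharacter, so it is the trace of a continuous $n$-dimensional representation $\rho$, by \cite[Theorem 1]{Tay}.

We have $\ell^a\Theta(s_0)\equiv\chi_\pi(\ell^az_{s_0})\bmod\ell^j$ for all large $j$. Thus $\tr\rho(s_0)=\tr(s_0|\cL(\pi_w))$. Finally, $\Theta$ is determined by its values on $\mathcal S$, so it does not depend on $s_0$. As $s_0$ was arbitrary, the proposition follows.
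\end{proof}

\subsection{The general case: Descent}

Let $\Pi$ be of Lefschetz type, with $\JL(\Pi)=\Speh(\tau,d)$. By weak approximation, there is a totally real quadratic extension $F_0'/F_0$ such that
\begin{itemize}
\item the places above $p$, and those at which $D$ is ramified, split in $F_0'$;
\item $F_0'\otimes_{F_0} F_{0,v}\cong F_v$ at each nonsplit finite place $v$ that divides $\ell$, or is not good, or at which $\Pi$ is ramified;
\item $F'_0/F_0$ is ramified at some further place, where $F/F_0$ and $\tau$ are unramified.
\end{itemize}
Put $F'=FF_0'$ and $D'=D\otimes_FF'$. By the first condition, $D'$ has the same nonzero local invariants as $D$, so it is a division algebra. By the third, $\tau$ is not isomorphic to its twist by the character of $F'/F$. So it has a cuspidal base change $\tau'$ to $F'$, compatible with local base change at all places, \cite[Chapter 3, Theorems 4.2 and 5.1]{AC}.

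At the places split over $F$, the components of $\Speh(\tau',d)$ are those of $\Speh(\tau,d)$. These places include all infinite places and all places where $D'$ is ramified. By Theorem \ref{t:JL}, we have $\Speh(\tau',d)=\JL(\Pi')$, where $\Pi'_{w'}\cong\Pi_w$ whenever $F'_{w'}=F_w$. By strong multiplicity one, $\Pi'$ is $\theta$-stable. So it is of Lefschetz type, for the coefficients obtained by repeating $\xi$. By the second condition, all places of $F'_0$ above $\ell$ split in $F'$, every nonsplit finite place is good, and $\Pi'$ is unramified at these good places.

Next we make the unitary group definite. By real approximation, choose a regular elliptic $\gamma\in U(F_0)$. Use the notation of the proof of Lemma \ref{l:count} over $F'_0$, with $h=1$. At each infinite place, let $x_v\in\{\pm1\}^n$ be the signs of the diagonal matrix $J$, and put $x_v=1$ at the finite places. The infinite places come in identical pairs, so $(x_v)$ is killed by \eqref{e:cft}. It therefore comes from a global hermitian element $x$. Replace $\ast$ on $D'$ by $y\mapsto xy^\ast x^{-1}$. The new unitary group $U'$ is definite. At each finite place $x\sim1$, so the algebra with involution is unchanged up to isomorphism. Moreover $\theta$ changes by an inner automorphism, and inner automorphisms act trivially on relative Lie algebra cohomology. So $\Pi'$ is still of Lefschetz type.

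Choose an auxiliary place $v_0\nmid p\ell$ of $F'_0$ at which $\Pi'$ is unramified. Consider the identity \eqref{e:chars} for $U'$, with the unit elements of Subsection \ref{ss:good} at all nonsplit finite places. Then $b(\Pi')\neq0$. No other term on the right side has the same components in $\Sigma$. Indeed, by the classification of the unitary dual, \cite{Tad86}, these components determine $d$, and they determine $\tau'$ at almost all split places. By a theorem of Ramakrishnan, \cite[Corollary B]{Ram}, a cuspidal representation of $\GL_m$ over a quadratic extension of a number field is determined by its components at almost all split places.

It follows that some constituent $\pi'$ of $H^0_{U'}$ has $I$-fixed vectors at $v_0$ and satisfies $\pi'_{w'}\cong\Pi'_{w'}$ for all split $w'\nmid v_0$. Let $\rho$ be attached to $\pi'$ by Proposition \ref{p:cong}. If $F'_{w'}=F_w=F_{0,v}$ and $w'\nmid\ell v_0$, then $w'$ is split, and
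\[
\rho|^\semis_{W_{F'_{w'}}}\cong\cL(\pi'_{w'})=\cL(\Pi'_{w'})=\cL(\Pi_w).
\]
This proves Theorem \ref{t:gal}.\qed

\end{document}
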